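\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{{\bf I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\pf}{\noindent{\sc Proof. }}

\title[Optimal Strong Concavity and Nonlinear Eigenvalue Problems]
{Optimal Strong Concavity in Fully Nonlinear Elliptic Eigenvalue Problems and its application to Parabolic Flows}
\author{Claude}
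\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be concave, positively homogeneous of order one and uniformly elliptic with constants $\lambda\le\Lambda$, and let
\[
F(D^2\vp)+\mu\vp^p=0,\quad \vp>0\quad\text{in }\Omega,\qquad \vp=0\quad\text{on }\p\Omega,
\]
where $\Omega\subset\R^n$ is a convex domain of diameter $L$. Kim and Lee proved that $\log\vp$ is concave if $p=1$, and that $\vp^{\frac{1-p}2}$ is concave if $0<p<1$. For $p=1$ we prove that
$D^2\log\vp\le-c\,\frac\lambda\Lambda\big(1+\log\frac\Lambda\lambda\big)L^{-2}\,\Id$
with an absolute constant $c>0$, and that this bound is optimal, up to the value of $c$, in every dimension $n\ge15$. For $0\le p<1$ we prove that $D^2\vp^{\frac{1-p}2}$ is negative definite, with a bound whose exponent has the optimal order in the ratio of diameter to inradius. Neither $F$ nor $\p\Omega$ has to be differentiable.
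\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the shape of the solution of
\begin{equation}\label{ev}
\begin{cases}
F(D^2\vp)+\mu\vp^p=0&\text{in }\Omega,\\
\vp>0&\text{in }\Omega,\\
\vp=0&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded convex domain, $\mu>0$ and $0\le p\le1$. When $p=1/m$, the function $\vp^{1/m}$ is the large time profile of the flow
\begin{equation}\label{flow}
\begin{cases}
u_t=F(D^2u^m)&\text{in }\Omega\times(0,\infty),\\
u(\cdot,0)=u_o\ge0&\text{in }\Omega,\\
u=0&\text{on }\p\Omega\times(0,\infty).
\end{cases}
\end{equation}

For the Laplacian, the concavity of $\log\vp$ when $p=1$ and of $\vp^{\frac{1-p}2}$ when $p<1$ is classical \cite{BL,Ko,Ke}; see \cite{LV} for a parabolic proof. Kim and Lee \cite{KL} extended both facts to concave fully nonlinear operators. Crasta and Fragal\`a \cite{CrF}, building on \cite{ALL}, proved log-concavity for a larger class of homogeneous operators. These results say that a Hessian is semidefinite. Its definiteness, and the eventual concavity of \eqref{flow}, are obtained in \cite{KL} only for differentiable $F$, and a differentiable homogeneous $F$ is linear.

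The usual route to definiteness is a constant rank theorem \cite{CF,KoL,BG,SW,BIS}. It asks for two derivatives of the operator, which Pucci's operator and minima of finitely many linear operators do not have. The estimates closest to ours are for the Laplacian. Andrews and Clutterbuck \cite{AC} proved the sharp bound $D^2\log\vp\le-\pi^2L^{-2}\Id$, where $L$ is the diameter. For $p=0$, $n=2$, Steinerberger \cite{St} bounded the Hessian at the maximum point away from zero by a quantity exponentially small in $L/\rho$, where $\rho$ is the inradius.

\subsection{}
Let $\cM^\pm$ be Pucci's operators with constants $0<\lambda\le\Lambda$. We always make the assumptions of \cite{KL} on $F$:

\smallskip
$(F1)$ $\cM^-(M-N)\le F(M)-F(N)\le\cM^+(M-N)$;

$(F2)$ $F(tM)=tF(M)$ for $t\ge0$;

$(F3)$ $F$ is concave.
\smallskip

Our main result, Theorem \ref{thm-main}, is that for $p=1$, in every bounded convex domain and every dimension,
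\begin{equation}\label{main}
D^2\log\vp\le-\frac{c_K}{L^2}\,\Id,\qquad
c_K=\frac1K\max\Big\{8,\frac{\log_2K}{24}\Big\},\qquad
K=\frac{(\lambda+\Lambda)^2}{4\lambda\Lambda}.
\end{equation}
The constant $c_K$ is comparable to $\frac\lambda\Lambda(1+\log\frac\Lambda\lambda)$. Even for linear $F$, a change of variables in \cite{AC} gives only $\pi^2\lambda/\Lambda$.

One might hope that the bound of \cite{AC} holds for every $F$. This is false: by Theorem \ref{thm-opt}, for $n\ge15$ the constant $c_K$ is best possible up to an absolute factor, logarithm included. We do not find the best numerical constant (for $\lambda=\Lambda$ we get $8$ instead of $\pi^2$), nor the best order in dimensions $2\le n\le14$.

For $0\le p<1$ and $\max\vp=1$, Theorem \ref{thm-sub} gives
\begin{equation}\label{main2}
D^2\vp^{\frac{1-p}2}(x)\le-\frac{1-p}{2\rho^2}\Big(\frac{\operatorname{dist}(x,\p\Omega)}{2\rho}\Big)^{CL/\rho}\,\Id,\qquad C=C(n,\Lambda/\lambda).
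\end{equation}
The exponent must be of order $L/\rho$, already for the Laplacian (Remark \ref{rmk-cone}). As an application, both eventual concavity theorems of \cite{KL} hold without differentiability of $F$ (Theorems \ref{thm-ev1} and \ref{thm-ev2}).

\subsection{}
Three points need new arguments.
\begin{enumerate}[(i)]
\item The proof in \cite{AC} differentiates the equation at two points, and for nonlinear $F$ the two linearizations differ. We keep its reflection argument, but apply it to the distance from $-\log\vp$ to a tangent plane, which requires a derivative of the equation at one point only. An asymmetry of this kind is used for curvature flows in \cite{ALM}.
\item This gives the order $\lambda/\Lambda$. To gain the logarithm, we average an exponential of that distance along a segment which may leave $\Omega$, with the weight $(1-s)^N$ and $N\approx\log_2K$.
\item The extremal example is simple if a rotational drift and a convex potential are allowed. We remove them by adding variables, using perturbed test functions \cite{Ev} and the fact that the thickness of a thin domain acts as a potential \cite{FS}.
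\end{enumerate}
For \eqref{main2} we follow the idea of \cite{SW,BIS} that the least eigenvalue of the Hessian is a supersolution, and make the inequality scale invariant and independent of the smoothness of $F$.

\subsection{}
Section \ref{sec-pre} lists the known results that we use. Section \ref{sec-nlev} reduces \eqref{ev} to smooth data and deals with the boundary. Section \ref{sec-one} treats $p=1$, and Section \ref{sec-sub} treats $p<1$.

\smallskip
\noindent{\bf Notations.}

$\bullet$ $L$ and $\rho$ are the diameter and inradius of $\Omega$, and $d(x)=\operatorname{dist}(x,\p\Omega)$.

$\bullet$ For a symmetric matrix $a$ we write $a(\xi,\eta)=a\xi\cdot\eta$.

$\bullet$ We normalize $\max\vp=1$, which changes $\mu$ if $p<1$, and set
\[
q=\frac{1-p}2,\qquad U=\vp^q,\qquad v=\frac{1-U}q\ \text{ if }q>0,\qquad v=-\log\vp\ \text{ if }q=0.
\]

\section{Preliminaries}\label{sec-pre}
\begin{enumerate}
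\item Conditions $(F1)$--$(F3)$ hold if and only if $F(M)=\min_{a\in\cA}\tr(aM)$ for a compact set $\cA$ of matrices with $\lambda\Id\le a\le\Lambda\Id$. For such $a$ and $|\theta|=1$, the inequalities of Cauchy--Schwarz and Kantorovich give
\begin{equation}\label{kant}
a\ge\frac{\theta\otimes\theta}{a^{-1}(\theta,\theta)}\ge\frac{a(\theta,\theta)}K\,\theta\otimes\theta.
\end{equation}
\item{[{\it Existence and regularity}]} In smooth domains \eqref{ev} is solvable; see \cite{QS} for $p=1$, \cite{KL} for $0<p<1$ and \cite{CC} for $p=0$. Viscosity solutions $\vp\in C(\overline\Omega)$ satisfy interior $C^{2,\alpha}$ estimates \cite{CC}. If $\Omega$ is smooth, then $\vp\in C^2(\overline\Omega)$ \cite{Sa}, and $\D\vp\ne0$ on $\p\Omega$ by Hopf's lemma.
\item{[{\it Maximum principles}]} We use the strong maximum principle, the Harnack inequality \cite{CC,GT}, and the maximum principle for $a_{ij}(x)\p_{ij}+\mu$ in sets of small measure \cite{BNV}. Touching from below by the first eigenfunction of $\cM^-$ in $B_{r/2}$ shows that
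\begin{equation}\label{ball}
w>0,\quad\cM^-(D^2w)+\nu w\le0\ \text{ in }B_r\quad\Longrightarrow\quad\nu\le C(n,\Lambda/\lambda)\,\lambda r^{-2}.
\end{equation}
\item{[{\it Asymptotic behavior}, \cite[Sections 4.1 and 5.1]{KL}]} Let $\Omega$ be smooth and let $u$ solve \eqref{flow} with continuous $u_o\not\equiv0$. If $m=1$, then $e^{\mu t}u(\cdot,t)$ tends in $C^2(\overline\Omega)$ to a positive multiple of $\vp$. If $m>1$ and $u_o^m$ is comparable to $d$, then $t^{\frac m{m-1}}u^m(\cdot,t)$ tends in $C^2_{loc}(\Omega)$ to a positive multiple of the solution of \eqref{ev} with $p=1/m$.
\end{enumerate}

\section{Nonlinear eigenvalue problem}\label{sec-nlev}

We call \eqref{ev} {\it regular} if $F$ is smooth away from the origin and $\p\Omega$ is smooth with positive principal curvatures. The equation forces $D^2\vp\ne0$, so in this case $\vp\in C^\infty(\Omega)\cap C^2(\overline\Omega)$.

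\begin{lemma}[Approximation]\label{lem-app}
Problem \eqref{ev} has exactly one solution $(\mu,\vp)$ with $\max\vp=1$. It satisfies
\begin{equation}\label{basic}
\mu\le C\lambda\rho^{-2},\qquad\vp\le Cd/\rho,\qquad C=C(n,\Lambda/\lambda).
\end{equation}
It is the limit in $C^2_{loc}(\Omega)$ of solutions of regular problems, whose ellipticity constants tend to $\lambda,\Lambda$ and whose domains tend to $\Omega$ in the Hausdorff distance.
\end{lemma}

\pf Since $\vp^p\ge\vp$, the bound for $\mu$ follows from \eqref{ball}. If $\{x_n>0\}$ is a supporting half-space of $\Omega$, comparison with $C(2x_n/\rho-x_n^2/\rho^2)$ in $\Omega\cap\{x_n<\rho\}$ gives the bound for $\vp$.

Let $(\tilde\mu,\tilde\vp)$ be another solution, let $0\in\Omega$, and let $t>1$. If $p<1$, multiply $\tilde\vp$ by a constant so that $\tilde\mu=\mu$. The solution $\vp_t=t^{1/q}\vp(\cdot/t)$ is positive on $\overline\Omega$. At a point where $\tilde\vp/\vp_t$ takes its maximum $s$, the equations give $s^p\ge s$. Hence $s\le1$, and $\tilde\vp\le\vp$ as $t\to1$. Equality follows by symmetry.

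If $p=1$, the same comparison with $\vp(\cdot/t)$ gives $\tilde\mu=\mu$. Take a compact $E\subset\Omega$ with $|\Omega\setminus E|$ small, and put $w=\tilde\vp-\vp\max_E(\tilde\vp/\vp)$. Then $\cM^+(D^2w)+\mu w\ge0$, so $w\le0$ in $\Omega\setminus E$ as well as in $E$. Since $w$ vanishes at a point of $E$, it vanishes identically.

Finally, approximate the convex hull of $\cA$, and $\Omega$ from outside, by smooth convex bodies of positive curvature. Their support functions are smooth away from the origin, so the resulting problems are regular. By \eqref{basic} and the interior estimates, a subsequence of the solutions converges to a solution in $\Omega$ with maximum $1$ and zero boundary values. By the maximum principles this solution and its eigenvalue are positive, and so the convergence is in $C^2_{loc}$. \qed

\begin{lemma}\label{lem-bd}
Let $\p\Omega$ be smooth with positive principal curvatures. There are $c,d_o>0$ such that
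\[
(1-q)\D w\otimes\D w-wD^2w\ge c\,w\,\Id\qquad\text{in }\{d<d_o\}
\]
for every $w>0$ which vanishes on $\p\Omega$ and is close enough to $\vp$ in $C^2(\overline\Omega)$. In particular $D^2v\ge c\vp^{q-1}\Id$ in $\{d<d_o\}$.
\end{lemma}

\pf The form $-D^2\vp$ is positive definite on the tangent spaces of $\p\Omega$. Hence $M\D\vp\otimes\D\vp-D^2\vp\ge2c\Id$ on $\p\Omega$ for some $M,c>0$. With $c$ in place of $2c$ this persists for $w$ near $\p\Omega$, where also $(1-q)/w\ge M$. \qed

\medskip
For $z$ and $z+\delta$ in $\Omega$, put
\[
B(z,\delta)=v(z+\delta)-v(z)-\D v(z)\cdot\delta.
\]

\begin{lemma}\label{lem-B}
Let \eqref{ev} be regular, let $z_j,z_j+\delta_j\in\Omega$, and let $(z_j,\delta_j)\to(z,\delta)$.
\begin{enumerate}[(i)]
\item If $\delta=0$, then $\liminf B(z_j,\delta_j)\ge0$.
\item If $\delta\ne0$ and $z\in\p\Omega$, then $B(z_j,\delta_j)\to+\infty$.
\end{enumerate}
\end{lemma}

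\pf Part (i) is clear if $z\in\Omega$, and follows from Lemma \ref{lem-bd} if $z\in\p\Omega$. For (ii), use $0\le v\le-\log\vp$ to get
\[
B(z_j,\delta_j)\ge\log\vp(z_j)+\vp(z_j)^{q-1}\D\vp(z_j)\cdot\delta_j.
\]
Here $\D\vp(z)\cdot\delta>0$ by Hopf's lemma and the strict convexity of $\Omega$. \qed

\medskip
The concavity of $F$ is used only in the following way. Given $z\in\Omega$, choose $a\in\cA$ with $F(D^2\vp(z))=\tr(aD^2\vp(z))$. Since $\tr(aD^2\vp)\ge-\mu\vp^p$ everywhere,
\begin{equation}\label{H}
H:=U\tr(aD^2v)-(1-q)\,a(\D v,\D v)-\mu\le0\ \text{ in }\Omega,\qquad H(z)=0.
\end{equation}
In the regular case, therefore, $\D H(z)=0$ and $D^2H(z)\le0$. Whenever a point $z$ is fixed, $a$ denotes this matrix and $W=D^2v(z)$.

\section{Uniformly parabolic case $p=1$}\label{sec-one}

\subsection{Strong log-concavity}
By Lemma \ref{lem-app} we may assume in this subsection that \eqref{ev} is regular. At a fixed point $z$ let
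\[
\cL=\tr(aD_z^2)-2a(\D v(z),\D_z),\qquad P=\D_\delta B=\D v(z+\delta)-\D v(z).
\]
Then $\D_zB=P-W\delta$, and by \eqref{H} with $q=0$,
\begin{equation}\label{LB}
\cL B=a(P,P)+H(z+\delta)-H(z)-\D H(z)\cdot\delta\le a(P,P).
\end{equation}

\begin{lemma}\label{lem-refl}
Let $I$ and $\psi$ be $C^2$, and let $I(z,\delta)-\psi(|\delta|)$ have a local minimum at $(z,r\theta)$, where $r>0$ and $|\theta|=1$. Put $J(x,t)=I(z+x\theta,t\theta)$. Then, at the minimum point,
\[
\D_zI=0,\qquad\D_\delta I=\psi'\theta,\qquad
\cL I\ge\frac{4a(\theta,\theta)}K\big(\psi''+J_{xt}-J_{tt}\big).
\]
\end{lemma}

\pf The first two identities are the first order conditions. Since $D_z^2I\ge0$, \eqref{kant} gives $\cL I\ge a(\theta,\theta)J_{xx}/K$. The second derivative of $J-\psi(t)$ in the direction $(1,-2)$ is $J_{xx}-4J_{xt}+4J_{tt}-4\psi''$, and it is nonnegative. \qed

\begin{proposition}\label{prop-8}
For all $y,z\in\Omega$,
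\[
\log\vp(y)\le\log\vp(z)+\D\log\vp(z)\cdot(y-z)+\frac4K\log\Big(1-\frac{|y-z|^2}{L^2}\Big).
\]
In particular $D^2\log\vp\le-8K^{-1}L^{-2}\Id$.
\end{proposition}

\pf Let $\psi(r)=-c\log(1-r^2/\ell^2)$ with $0<c<4/K$ and $\ell>L$, so that $\psi''-\psi'/r=(\psi')^2/c$. Suppose that $B-\psi(|\delta|)$ has a negative infimum. By Lemma \ref{lem-B}, and since $v\to\infty$ at $\p\Omega$, it is attained at a point $(z,r\theta)$ with $r>0$ and $z,z+r\theta\in\Omega$.

Apply Lemma \ref{lem-refl} with $I=B$. Here $J_x=J_t-t\,v_{\theta\theta}(z+x\theta)$. At the minimum $J_x=0$, so $J_{xt}-J_{tt}=-v_{\theta\theta}(z)=-\psi'/r$. With \eqref{LB} and $P=\psi'\theta$ we obtain $4(\psi''-\psi'/r)\le K(\psi')^2$, that is, $c\ge4/K$. This contradiction shows that $B\ge\psi$. Let $c\to4/K$ and $\ell\to L$. \qed

\begin{theorem}[Strong log-concavity]\label{thm-main}
Let $F$ satisfy $(F1)$--$(F3)$, let $\Omega$ be bounded and convex, and let $p=1$. Then \eqref{main} holds in $\Omega$.
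\end{theorem}

\pf Scale so that $L=1$, and put
\[
N=\lfloor\log_2K\rfloor,\qquad h=\frac{N+1}{24K}\le\frac1{24}.
\]
By Proposition \ref{prop-8}, $v$ is convex and it is enough to prove $D^2v\ge h\Id$.

(i) {\it The averaged function.} Let $E(z,\delta)=e^{-3B(z,\delta)}$ if $z+\delta\in\Omega$, and $E=0$ otherwise. The extension of $\vp^3$ by zero is $C^2$, so $E\in C^2(\Omega\times\R^n)$. Define
\[
G=\frac{1-E}3\ge0,\qquad\langle f\rangle=(N+1)\int_0^1f(s)(1-s)^N\,ds,\qquad I(z,\delta)=\langle G(z,s\delta)\rangle,
\]
and
\[
\sigma=\langle s^2\rangle=\frac2{(N+2)(N+3)},\qquad\psi(r)=\frac{\sigma h}2\Big(r^2+\frac{r^4}4\Big).
\]
On $[0,2]$ we have $\psi\le4\sigma h\le\frac1{9K}$ and $\psi'\le3\sigma hr$. We claim that $I\ge\psi(|\delta|)$ for $|\delta|\le2$. This proves the theorem, because $I=\frac\sigma2D^2v(z)(\delta,\delta)+o(|\delta|^2)$ as $\delta\to0$.

Suppose that $I-\psi$ has a negative infimum, and let $(z,\delta)$ be a limit of a minimizing sequence. Since $I\ge0$, we have $\delta\ne0$. If $z\in\p\Omega$, then $I\to\frac13$ along the sequence by Lemma \ref{lem-B}, which is impossible. If $|\delta|=2$, then $z+s\delta\notin\Omega$ for $s\ge\frac12$, so $I\ge\frac13 2^{-N-1}\ge\frac1{6K}$, which is also impossible. Hence Lemma \ref{lem-refl} applies at $(z,\delta)=(z,r\theta)$, and $I<\psi$ there.

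(ii) {\it Upper bound for $\cL I$.} By \eqref{LB},
\begin{align*}
\cL G=E\big[\cL B-3a(\D_zB,\D_zB)\big]&\le E\big[a(P,P)-a(P-W\delta,P-W\delta)\big]\\
&=2a(\D_\delta G,W\delta)-E\,a(W\delta,W\delta).
\end{align*}
The resulting inequality holds for every $\delta\in\R^n$, since both sides vanish if $z+\delta\notin\Omega$. Use it at $s\delta$ and average:
\[
\cL I\le2a(\D_\delta I,W\delta)-\langle s^2E\rangle\,a(W\delta,W\delta)\le\frac{a(\D_\delta I,\D_\delta I)}{\langle s^2E\rangle}.
\]
Here $\langle s^2E\rangle\ge\sigma-3I\ge\sigma(1-12h)\ge\sigma/2$ and $\D_\delta I=\psi'\theta$. Therefore
\begin{equation}\label{up}
\cL I\le18\,\sigma h^2r^2a(\theta,\theta).
\end{equation}

(iii) {\it Lower bound for $\cL I$.} Let $g(x,t)=G(z+x\theta,t\theta)$, and regard $E$ as a function of $(x,t)$ in the same way. Then
\[
g_x=g_t-tE\,v_{\theta\theta}(z+x\theta).
\]
Below, the integrands are evaluated at $(0,sr)$. The conditions $J_x=0$ and $J_t=\psi'$ read
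\[
r\,v_{\theta\theta}(z)\langle sE\rangle=\langle g_t\rangle,\qquad\langle sg_t\rangle=\psi'.
\]
Integration by parts, with $g(0,0)=0$, gives
\[
r\langle(1-s)g_t\rangle=(N+1)I,\qquad r\langle s(1-s)g_{tt}\rangle=(N+2)\psi'-\langle g_t\rangle.
\]
In particular $\langle g_t\rangle=\psi'+(N+1)I/r$. As $v$ is convex, $v_{\theta\theta}\ge0$, and $E_t\le0$ for $t\ge0$. Hence
\begin{align*}
J_{xt}-J_{tt}&=\langle s(1-s)g_{tt}\rangle-v_{\theta\theta}(z)\langle s(E+srE_t)\rangle\\
&\ge\frac{(N+2)\psi'-2\langle g_t\rangle}r\ \ge\ \frac{N\psi'}r-\frac{2(N+1)\psi}{r^2}.
\end{align*}
The operator $\p_r^2+Nr^{-1}\p_r-2(N+1)r^{-2}$ sends $r^2$ to $0$ and $r^4$ to $(2N+10)r^2$. So Lemma \ref{lem-refl} yields
\[
\cL I\ge\frac{N+5}K\,\sigma hr^2a(\theta,\theta).
\]
With \eqref{up} this gives $N+5\le18Kh=\frac34(N+1)$, a contradiction. \qed

\subsection{Optimality}

\begin{theorem}[Optimality]\label{thm-opt}
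There is an absolute constant $C$ with the following property. For all $n\ge15$ and $0<\lambda\le\Lambda$ there are an operator $F$ satisfying $(F1)$--$(F3)$, a bounded convex domain $\Omega\subset\R^n$, a point $z\in\Omega$ and a unit vector $\theta$ such that the solution of \eqref{ev} with $p=1$ satisfies
\[
(\log\vp)_{\theta\theta}(z)\ge-C\,\frac\lambda\Lambda\Big(1+\log\frac\Lambda\lambda\Big)\frac1{L^2}.
\]
\end{theorem}

For bounded $\Lambda/\lambda$ it suffices to take $F(M)=\lambda\tr M$ in a thin box. So, multiplying $F$ by a constant, we assume that $\lambda=\frac12$ and $\Lambda=3R$ with $R$ large. In this subsection
\[
\omega=32\log R,\qquad h=\frac\omega{2R},\qquad\cN[w]=D^2w-\D w\otimes\D w.
\]

An operator on a bounded open convex set $Q\subset\R^k$ is {\it admissible} if it has the form
\[
\cG[w]=\sup_\alpha\cG_\alpha[w],\qquad\cG_\alpha[w]=\tr(a_\alpha\cN[w])+b_\alpha\cdot\D w+c_\alpha(x).
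\]
Here the $a_\alpha$ are constant matrices with eigenvalues in a compact subset of $(\frac12,3R)$, the $b_\alpha$ form a bounded set of constant vectors, and the $c_\alpha$ are convex functions on $\R^k$, locally bounded uniformly in $\alpha$.

A {\it test pair} for $\cG$ consists of $w_-\in C^2(\R^k)$ and $w_+\in C^2(Q)$, with $w_+\to\infty$ at $\p Q$, such that for some numbers $m_+<m_-$ and $0<h'<3h$,
\[
\cG[w_-]\ge m_-\ \text{ in }\overline Q,\qquad\cG[w_+]\le m_+\ \text{ wherever }D^2w_+>h'\Id.
\]
The function $w_-$ will bound the eigenvalue from below. Then $w_+$ can touch $-\log\vp$ from above only where its Hessian has a small eigenvalue.

Note that
\[
\cG_\alpha[(1+t)w]=(1+t)\cG_\alpha[w]-t(1+t)a_\alpha(\D w,\D w)-tc_\alpha.
\]
Replacing $w_+$ by $(1+t)w_+$ with small $t>0$, and changing $m_\pm,h'$ slightly, we may therefore assume that for some $\kappa>0$
\begin{equation}\label{coer}
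\begin{aligned}
\cG[w_-]&\ge m_-+\kappa|\D w_-|^2&&\text{in a neighborhood of }\overline Q,\\
\cG[w_+]&\le m_+-\kappa|\D w_+|^2&&\text{wherever }D^2w_+>h'\Id.
\end{aligned}
\end{equation}
We also fix a smooth nondecreasing $\beta$ on $[0,3)$, equal to $0$ on $[0,\frac52]$ and to $-2\log(3-r)$ near $3$. Since $\beta''-\frac34(\beta')^2\to-\infty$ at $3$, and $\beta''=0$ wherever $\beta'=0$,
\begin{equation}\label{beta}
\lim_{P\to\infty}\ \sup_{[0,3)}\big(\beta''-\tfrac34(\beta')^2-P\beta'\big)=0.
\end{equation}

We begin with a planar operator which is not admissible, because its drift is a rotation. Let $x^\perp=(-x_2,x_1)$ and $a_o=\Id+R\,(1,1)\otimes(1,1)$.

\begin{lemma}\label{lem-rot}
There are quadratic polynomials $V$ and $w_-$ on $\R^2$, with $V$ convex, and a function $w_+\in C^2(B_3)$, such that the operator $\cG^o[w]=\tr(a_o\cN[w])+\omega x^\perp\cdot\D w+V$ satisfies
\[
\cG^o[w_-]=0,\qquad\cG^o[w_+]\le-R^{-2}\ \text{ wherever }D^2w_+>2h\Id.
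\]
Near $\p B_3$ we have $w_+=-j\log(9-|x|^2)+\mathrm{const}$ for some $j\ge2$.
\end{lemma}

\pf Let $M=\omega+h$ and $w_-=\frac12(hx_1^2+Mx_2^2)$, and define $V$ by $\cG^o[w_-]=0$. Using $2Rh=\omega$ we find
\[
V=(1+R)(h^2x_1^2+M^2x_2^2)+\omega h\,x_1x_2+\mathrm{const},
\]
which is convex since $\omega\le M$. Let $\cL_o=\tr(a_oD^2)+\omega x^\perp\cdot\D-V$. Then $\cG^o[-\log\Theta]=-\cL_o\Theta/\Theta$, and $\cL_o(e^{-w_-}f)=e^{-w_-}\cL_1f$ with
\[
\cL_1=\tr(a_oD^2)+(\omega x^\perp-2a_o\D w_-)\cdot\D.
\]
For a function $g$ of one variable $t$, a direct computation gives
\[
\cL_1g=\begin{cases}2g''-(\omega+2h)\,tg'&\text{if }t=x_1-x_2,\\(1+R)(g''-2Mtg')&\text{if }t=x_2.\end{cases}
\]
Take $g=e^{\omega(t^2-1)/8}$. Apart from the factor $1+R$, both expressions are at most $\frac\omega2(1-\frac{\omega t^2}4)g$. This is at most $-g$ if $\omega t^2\ge8$, and otherwise $g\le eR^{-4}$. Hence $S=g(x_1-x_2)+g(x_2)$ satisfies $\cL_1S\le-S+C\omega R^{-3}$, with $C$ absolute.

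The function $f=(1-S)_+^3$ is $C^2$ and has compact support in $B_3$. For large $R$,
\[
\cL_1f\ge R^{-2}f\ \text{ in }\{S\ge R^{-2}\},\qquad|D^2\log f|\le C\omega^2R^{-2}<\frac h2\ \text{ in }\{S\le R^{-2}\}.
\]
The closed set $\{S\ge R^{-2}\}$ does not contain the origin. So for large $j$ the function $\Theta_o=(9-|x|^2)^j$ satisfies $\cL_o\Theta_o\ge\Theta_o$ in $B_3\cap\{S\ge R^{-2}\}$. Put $w_+=-\log(e^{-w_-}f+\e\Theta_o)$. Then $\cG^o[w_+]\le-R^{-2}$ in that set, and $\p_{11}w_+\le2h$ in $\{S\le R^{-2}\}$ if $\e$ is small. \qed

\medskip
From now on constants may depend on $R$. We pass to a rotating frame, whose angle is read from a long closed curve in $\R^4$.

\begin{lemma}\label{lem-clock}
Some admissible operator on $B_3\times B_3\subset\R^2\times\R^4$ has a test pair.
\end{lemma}

\pf Let $V,w_\pm$ be as in Lemma \ref{lem-rot}, and let $\gamma=R^{-2}$.

(i) {\it The angle.} Write $Y=(Y_1,Y_2)\in\mathbb C^2=\R^4$. For a large integer $N$ let
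\[
T=\Big\{\big||Y_1|-1\big|\le\tfrac14,\ \big|Y_2-(Y_1/|Y_1|)^N\big|\le\tfrac14\Big\}\subset B_2.
\]
Near $T$ the angle $\tau=\arg Y_1+\frac1N\operatorname{Arg}(Y_2\overline Y_1^{\,N})$ is well defined modulo $2\pi$. Locally it equals $\frac1N\arg Y_2$ plus a constant. So $\Delta\tau=0$, $\D_{Y_1}\tau=0$, and $|\D\tau|\le2/N$ on $T$.

Fix an even cutoff function $0\le\xi\le1$, supported in $(-\frac14,\frac14)$, with $\xi(0)=1$. For $0<\e<1$ put
\[
\varrho=\xi(|Y_1|-1)\,\xi\big(|Y_2-(Y_1/|Y_1|)^N|\big)+\e,\qquad b_o=\omega\,(iY_1,iNY_2),
\]
and let $b=b_o+\D\log\varrho$ and $\cK=\Delta_Y+b\cdot\D_Y$. We have $|\D_{Y_2}\varrho|\le C$ and $\int_{B_2}\varrho\ge1/C$, with $C$ independent of $N,\e$. Also $b_o\cdot\D\tau=\omega$, $\operatorname{div}(\varrho b_o)=0$, and $b_o$ is tangent to $\p B_2$.

Let $O_\tau$ be the rotation of $\R^2$ by the angle $\tau$. Let $\chi(Y)$ be a cutoff function, equal to $1$ near $T$ and supported in the part of $B_2$ where $\tau$ is defined. Set
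\begin{gather*}
u_\pm=\chi\,w_\pm(O_\tau x)+(1-\chi)w_\pm(x),\qquad V(x,Y)=\chi V(O_\tau x)+(1-\chi)V(x),\\
a(Y)=\chi\,O_\tau^Ta_oO_\tau+(1-\chi)a_o.
\end{gather*}
For $\eta\in\overline B_2$ define
\[
\cH_\eta[u]=\tr\big(a(\eta)\cN_x[u]\big)+V(x,\eta)+\Delta_Yu+b(\eta)\cdot\D_Yu.
\]
For $|x|$ near $3$ we have $u_+=w_+(x)$. Hence the first and second $Y$-derivatives of $u_\pm$ are bounded for $|x|<3$. Since $j\ge2$, we also have $\cH_\eta[u_+]\to-\infty$ as $|x|\to3$, uniformly in $Y,\eta$.

For $Y\in T$ the chain rule gives
\[
\big|\cH_Y[u_\pm](x,Y)-\cG^o[w_\pm](O_\tau x)\big|\le C\Big(|\D\tau|^2+\frac{|\D\varrho\cdot\D\tau|}\varrho\Big)\le\frac{C_1}{N\varrho},
\]
with $C_1$ independent of $N,\e$. Outside $T$ we have $\varrho=\e$, and $\pm\cH_Y[u_\pm]$ is bounded above independently of $\e$. Choose $N$ so that $\int_{B_2}(\frac\gamma4\varrho-\frac{C_1}N)>0$, and then $\e$ so small that for all $Y\in\overline B_2$
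\[
\cH_Y[u_-]\ge-\frac{C_1}{N\varrho},\qquad\cH_Y[u_+]\le-\gamma+\frac{C_1}{N\varrho}\ \text{ wherever }D_x^2u_+>2h\Id.
\]
We have $\varrho\,\cK g=\operatorname{div}(\varrho\D g+g\varrho b_o)$. So the Fredholm alternative and the choice of $N$ give a constant $c>0$ and a smooth solution of
\[
\cK g=\frac\gamma4-\frac{C_1}{N\varrho}\ \text{ in }B_2,\qquad\p_\nu g=c\ \text{ on }\p B_2,
\]
where $\nu=Y/|Y|$. Extend $g$ smoothly to $\R^4$ with $\p_\nu g>0$ for $2\le|Y|\le3$. By uniform continuity, and the behavior of $u_+$ near $|x|=3$, there is $t_o\in(0,\frac12)$ such that for $|Y-\eta|\le2t_o$
\begin{equation}\label{near}
\cH_\eta[u_--g]\ge-\frac\gamma3,\qquad\cH_\eta[u_++g]\le-\frac{2\gamma}3\ \text{ wherever }D_x^2u_+>2h\Id.
\end{equation}

(ii) {\it The operator.} Let $t=(|Y|-2)_+$, and let $\overline Y=Y-t\nu$ be the nearest point of $\overline B_2$. For a large number $P$ and $\eta\in\overline B_2$, let $\cG_\eta$ have the matrix $a(\eta)\oplus\Id$, the drift $(0,2P\eta+b(\eta))$, and the convex potential
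\[
V(x,\eta)+P^2t^2-P\,b(\eta)\cdot Y-P^2|\eta|^2-4P.
\]
Then $\cG=\sup_\eta\cG_\eta$ is admissible, and expanding the squares gives
\begin{equation}\label{square}
\cG_\eta\big[\tfrac P2|Y|^2+u\big]=\cH_\eta[u]-|X|^2-2Pt\,\nu\cdot X,\qquad X=\D_Yu+P(\overline Y-\eta).
\end{equation}

First let $u=u_--g$, so that $\p_\nu u<0$ for $2\le|Y|\le3$. If $t\le t_o$, choose $\eta=\overline Y+P^{-1}\D_Yu$. For large $P$ this point lies in $\overline B_2$, within $2t_o$ of $Y$, and $X=0$. So \eqref{square} is at least $-\gamma/3$. If $t\ge t_o$, choose $\eta=\overline Y$; then \eqref{square} tends to $+\infty$ uniformly as $P\to\infty$.

Next let $u=u_++g+\beta(|Y|)$, and let $\eta$ be arbitrary. Where $t>0$ we have $\nu\cdot X\ge\p_\nu g+\beta'>0$. So for $t\ge t_o$, \eqref{square} is at most
\[
C+\beta''+C\beta'-(\beta')^2-2Pt_o\,\p_\nu g,
\]
which tends to $-\infty$ uniformly as $P\to\infty$. The same is true of \eqref{square} if $t\le t_o$ and $|Y-\eta|>2t_o$, since then $|X|\ge Pt_o-C$. In the remaining case \eqref{near} applies.

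Thus, for large $P$, the two functions $\frac P2|Y|^2+u$ form a test pair with $m_-=-\gamma/3$, $m_+=-2\gamma/3$ and $h'=2h$. \qed

\begin{lemma}\label{lem-drift}
If an admissible operator on $Q$ has a test pair, then so does some admissible operator on $Q\times(-3,3)$ all of whose drifts vanish.
\end{lemma}

\pf Assume \eqref{coer}. Call the new variable $y$, and put $Z=\sqrt P\,y$ with $P$ large. For small $\e>0$ let
\[
\sigma(Z)=\frac Z{Z^2+\e^2},\qquad e(Z)=1-Z\sigma(Z)=\frac{\e^2}{Z^2+\e^2}.
\]
The mean $\bar e$ of $e(Z)$ with the weight $\exp(-Z^2)$ is $O(\e)$. For a constant $C_0$ to be chosen, let $g$ solve $g''-2Zg'=C_0(\bar e-e)$ with $g'$ bounded, namely
\[
g'(Z)=C_0\int_{-\infty}^Z(\bar e-e(s))\exp(Z^2-s^2)\,ds.
\]
For each $\alpha$ and $|\zeta|\le3\sqrt P$, let $\cG'_{\alpha,\zeta}$ have no drift, and have the matrix and potential
\[
\begin{pmatrix}a_\alpha&-\frac{\sigma(\zeta)}{2\sqrt P}b_\alpha\\[2pt]-\frac{\sigma(\zeta)}{2\sqrt P}b_\alpha^T&1\end{pmatrix},\qquad c_\alpha(x)+P(2\zeta Z-\zeta^2-1).
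\]
Their supremum $\cG'$ is admissible for large $P$. With $\beta_+(y)=\beta(|y|)$ and $\beta_-=0$, set
\[
W_\pm=w_\pm(x)+\frac{Z^2}2\pm\frac{g(Z)}P+\beta_\pm(y),\qquad f_\pm=\pm\frac{g'(Z)}P+\frac{\beta_\pm'(y)}{\sqrt P}.
\]
Then $\p_yW_\pm=\sqrt P(Z+f_\pm)$, and
\begin{align*}
\cG'_{\alpha,\zeta}[W_\pm]={}&\cG_\alpha[w_\pm]+(b_\alpha\cdot\D w_\pm)\big(\sigma(\zeta)(Z+f_\pm)-1\big)\pm C_0(\bar e-e(Z))\\
&-P(Z-\zeta)^2+\beta_\pm''-2Py\beta_\pm'-Pf_\pm^2.
\end{align*}
Since $\sigma$ is bounded and $e$ is Lipschitz,
\[
|\sigma(\zeta)(Z+f_\pm)-1|\le e(Z)+C_\e(|Z-\zeta|+|f_\pm|).
\]
By Young's inequality, the term containing $b_\alpha\cdot\D w_\pm$ is therefore bounded in absolute value by
\[
\kappa|\D w_\pm|^2+C_0\,e(Z)+C_\e\big((Z-\zeta)^2+f_\pm^2\big),
\]
where $C_0$ depends only on $\kappa$ and $\sup|b_\alpha|$. This fixes $C_0$.

Let $P\to\infty$ with $\e$ fixed. The choice $\zeta=Z$ gives $\cG'[W_-]\ge m_--C_0\bar e-o(1)$. If $D^2W_+>h'\Id$, then $D^2w_+>h'\Id$. Moreover $(P-C_\e)f_+^2\ge\frac34(\beta_+')^2-o(1)$. So at such points \eqref{coer} and \eqref{beta} give $\cG'[W_+]\le m_++C_0\bar e+o(1)$. It remains to take $\e$ small and then $P$ large. \qed

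\medskip
\noindent{\sc Proof of Theorem \ref{thm-opt}.} Lemmas \ref{lem-clock} and \ref{lem-drift} give an admissible operator $\cG$ without drifts on a set $Q\subset\R^7$ of diameter $6\sqrt3$, and a test pair. Choose an open convex $Q'\supset\overline Q$ of diameter less than $11$ on whose closure the first line of \eqref{coer} holds. Replacing each $c_\alpha$ by the family of its supporting affine functions at points of $\overline{Q'}$, we may assume that the $c_\alpha$ are affine.

Let $l=n-7\ge8$. Let $e_1,\dots,e_7$ be the standard basis, $e_8=-(e_1+\dots+e_7)$, and $e_i=0$ for $8<i\le l$. There are uniformly bounded numbers $\theta_{\alpha i}$ with $\sum_i\theta_{\alpha i}=0$ and $\sum_i\theta_{\alpha i}e_i=\D c_\alpha$. For small $\e>0$ put
\[
k_i(x)=1+\e^{3/2}e_i\cdot x,\qquad d_{\alpha i}=1-\tfrac12\e^{1/2}\theta_{\alpha i}+\e^2c_\alpha(0)/l.
\]
Since $\sum e_i=0$,
\begin{equation}\label{thin}
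\sum_id_{\alpha i}(\e k_i)^{-2}=l\e^{-2}+c_\alpha(x)+O(\e).
\end{equation}
Define
\begin{gather*}
\Omega=\Big\{(x,s)\in Q'\times\R^l:\ |s_i|<\frac\pi2\e k_i(x)\text{ for all }i\Big\},\\
F(M)=\inf_\alpha\tr(A_\alpha M),\qquad A_\alpha=a_\alpha\oplus\operatorname{diag}(d_{\alpha1},\dots,d_{\alpha l}).
\end{gather*}
Then $\Omega$ is convex, $L\le12$, and $F$ satisfies $(F1)$--$(F3)$ with the constants $\frac12$ and $3R$. With $\cG'[w]=\sup_\alpha\tr(A_\alpha\cN[w])$, the function $v=-\log\vp$ solves $\cG'[v]=\mu$.

Let $\sigma_i=s_i/(\e k_i(x))$ and $\gamma_\pm=1\pm\e^3$, and set
\[
W_\pm=w_\pm(x)+\sum_if(\sigma_i),\qquad f(\sigma)=-\gamma_\pm\log\cos(\gamma_\pm\sigma),\qquad T_i=\tan(\gamma_\pm\sigma_i).
\]
At $\sigma_i$ we have $f''-(f')^2=\gamma_\pm^3(1\mp\e^3T_i^2)$. So by \eqref{thin} the $s$-block of $A_\alpha$ contributes
\[
l\e^{-2}+c_\alpha(x)+O(\e)\mp\e(1+o(1))|T|^2
\]
to $\tr(A_\alpha\cN[W_\pm])$. Since $\D_x\sigma_i=O(\e^{3/2})$ and $D_x^2\sigma_i=O(\e^3)$, the $x$-block contributes
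\[
\tr(a_\alpha\cN[w_\pm])+O\big(\e^{3/2}|\D w_\pm||T|+\e^3(1+|T|^2)\big).
\]
By Young's inequality,
\begin{equation}\label{last}
\pm\big(\cG'[W_\pm]-l\e^{-2}-\cG[w_\pm]\big)\le C\e\,(1+|\D w_\pm|^2).
\end{equation}

The function $W_-$ is bounded on $\Omega$, so $v-W_-$ has an interior minimum. There $\mu\ge\cG'[W_-]\ge l\e^{-2}+m_--C\e$.

The function $W_+$ tends to $\infty$ at the boundary of the set $\{x\in Q,\ \gamma_+|\sigma_i|<\frac\pi2\}$, whose closure lies in $\Omega$. So $v-W_+$ has a maximum at a point $z$ of this set. There $D^2v\le D^2W_+$ and $\mu\le\cG'[W_+]$. If $D^2w_+>h'\Id$ at $z$, then \eqref{coer} and \eqref{last} give $\mu\le l\e^{-2}+m_++C\e$, which is false for small $\e$.

Hence $D^2w_+(\xi,\xi)\le h'$ at $z$ for some unit vector $\xi\in\R^7$. Move $x$ with velocity $\xi$ and keep every $\sigma_i$ fixed. Because the $k_i$ are affine, this motion has a constant velocity $\hat\xi\in\R^n$, and $|\hat\xi|\ge1$. Therefore
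\[
D^2v(z)(\hat\xi,\hat\xi)\le D^2w_+(\xi,\xi)<3h=\frac{48\log R}R.
\]
Since $L\le12$ and $\Lambda/\lambda=6R$, the theorem follows with $\theta=\hat\xi/|\hat\xi|$. \qed

\subsection{Eventual log-concavity}

\begin{theorem}[Eventual log-concavity]\label{thm-ev1}
Let $F$ satisfy $(F1)$--$(F3)$, and let $\p\Omega$ be smooth with positive principal curvatures. Let $u$ solve \eqref{flow} with $m=1$ and continuous $u_o\not\equiv0$. For each $\e>0$ there is $t_o$ such that
\[
D^2\log u\le-(c_KL^{-2}-\e)\,\Id\qquad\text{in }\Omega\times[t_o,\infty).
\]
\end{theorem}

\pf A constant multiple $w$ of $e^{\mu t}u$ tends to $\vp$ in $C^2(\overline\Omega)$. For large $t$, Lemma \ref{lem-bd} gives $D^2\log u\le-(c/w)\Id$ near $\p\Omega$, and $w\le Cd$. This proves the bound in a fixed neighborhood of $\p\Omega$. In the rest of $\Omega$, $D^2\log u\to D^2\log\vp$ uniformly, and Theorem \ref{thm-main} applies. \qed

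\section{Degenerate case $p<1$}\label{sec-sub}

\subsection{Strict power concavity}
Here $0<q\le\frac12$. Until the end of the proof of Theorem \ref{thm-sub} we take $\lambda=1$, and $c,C$ depend only on $n$ and $\Lambda$. For $p>0$ the first lemma is due to Kim and Lee \cite{KL}. We give a short proof which includes $p=0$.

\begin{lemma}\label{lem-conc}
If \eqref{ev} is regular, then $v$ is convex.
\end{lemma}

\pf Suppose that $\inf B<0$, and use $y=z+\delta$ and $z$ as variables. The function $v$ is continuous on $\overline\Omega$, with inner normal derivative $-\infty$. With Lemma \ref{lem-B}, this shows that the infimum is attained at interior points $y,z$. There $\D v(y)=\D v(z)=:\xi$ and $W\delta=0$.

Let $b=(1-q)a(\xi,\xi)+\mu>0$. From \eqref{H} and $\D H(z)\cdot\delta=0$,
\[
\tr(aW)=\frac b{U(z)},\qquad\tr(aD^2v(y))\le\frac b{U(y)},\qquad\tr(a\,\p_\delta D^2v(z))=\frac{qb\,\xi\cdot\delta}{U(z)^2}.
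\]
Let $k=U(y)/U(z)$. The second variations of $B$ in the directions $(ke,e)$, $e\in\R^n$, are nonnegative. Hence
\[
0\le\tr\Big(a\big(k^2D^2v(y)+(1-2k)W-\p_\delta D^2v(z)\big)\Big)\le\frac{b\,(U(z)-U(y)-q\,\xi\cdot\delta)}{U(z)^2}.
\]
The last expression is $qbB/U(z)^2<0$, a contradiction. \qed

\begin{lemma}\label{lem-super}
Let \eqref{ev} be regular, and let $h(x)\ge0$ be the least eigenvalue of $D^2v(x)$. Then, in the viscosity sense,
\[
\cM^-(D^2h)\le\frac Cd|\D h|+\frac C{d^2}h\qquad\text{in }\Omega.
\]
\end{lemma}

\pf As $U$ is positive and concave, $\frac12U(x)\le U\le\frac32U(x)$ in $B_{d(x)/2}(x)$. The equation reads $F(D^2\vp)+\mu U^{-2}\vp=0$, so \eqref{ball} gives $\mu U^{-2}\le Cd^{-2}$. The Harnack inequality and the gradient estimate then give $|\D v|/U=|\D\vp|/\vp\le C/d$.

Let a smooth $\eta$ touch $h$ from below at $z$, and let $W\theta=h\theta$ with $|\theta|=1$. Put $T=\tr(aD^2v)$ and $s=qv_\theta(z)/U(z)$. At $z$ we have $\D v_{\theta\theta}=\D\eta$, and
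\begin{equation}\label{sizes}
|s|\le C/d,\qquad h\,a(\theta,\theta)\le T\le CU/d^2.
\end{equation}
The relations $H_\theta(z)=0$ and $H_{\theta\theta}(z)\le0$ read
\begin{align*}
U(T_\theta-sT)&=2(1-q)\,h\,a(\D v,\theta),\\
U(T_{\theta\theta}-2sT_\theta)&\le qhT+2(1-q)\big(h^2a(\theta,\theta)+a(\D v,\D\eta)\big).
\end{align*}
Let $X(x)=\theta-s(x-z)$. The function $(D^2v-\eta\Id)(X,X)$ has a local minimum at $z$. Applying $\tr(aD^2)$ to it, we get
\[
\tr(aD^2\eta)\le(T_{\theta\theta}-2sT_\theta)-2s(T_\theta-sT)+4s\,a(\D\eta,\theta)-2s^2h\tr a.
\]
By the two relations and \eqref{sizes}, the right side is at most $C|\D\eta|/d+Ch/d^2$. \qed

\begin{theorem}[Strict power concavity]\label{thm-sub}
Let $F$ satisfy $(F1)$--$(F3)$, let $\Omega$ be bounded and convex, and let $0\le p<1$. Then \eqref{main2} holds in $\Omega$. If $\p\Omega$ is smooth with positive principal curvatures, then $D^2\vp^{\frac{1-p}2}\le-c_1\Id$ in $\Omega$ for some $c_1>0$.
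\end{theorem}

\pf The second statement follows from the first and Lemma \ref{lem-bd}. For the first, we may assume that \eqref{ev} is regular and that $\rho=1$, so that $L\ge2$. We must show that $h\ge(d/2)^{CL}$.

(i) If $t\le d(x)/8$ and $h\ge h_o>0$ in $B_t(x)$, then $h\ge c\,h_o$ in $B_{2t}(x)$. Indeed, for large $A=A(n,\Lambda)$ the function $h_o(e^{-A|y-x|^2/t^2}-e^{-16A})$ is a strict subsolution of the inequality of Lemma \ref{lem-super} in $\{t<|y-x|<4t\}$. It lies below $h$ on the boundary of this annulus, and hence inside.

(ii) Let $v(x_o)=0$, and let $x_1$ minimize $v-|x-x_o|^2/L^2$ over $\overline\Omega$. Then $v(x_1)\le1$, so $\vp(x_1)\ge(1-q)^{1/q}\ge\frac14$. By \eqref{basic}, $d(x_1)\ge c$. Since $x_1$ is an interior minimum point, $h(x_1)\ge2L^{-2}$.

In a ball $B_c(x_1)$ we have $\vp\ge c$, and the $C^{2,\alpha}$ estimate gives $[D^2v]_\alpha\le C$. Thus $h\ge L^{-2}$ in a ball of radius $cL^{-2/\alpha}$ around $x_1$. After at most $C\log L$ applications of (i), we get $h\ge L^{-C}$ in $B_{d(x_1)/8}(x_1)$.

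(iii) If $|x'-x|\le d(x)/10$, then $B_{d(x')/8}(x')\subset B_{d(x)/4}(x)$. So (i) carries a lower bound from $B_{d(x)/8}(x)$ to $B_{d(x')/8}(x')$ at the cost of a factor $c$. A segment can be crossed in $C(1+\int ds/d)$ such steps.

Let $d(o)=1$. Since $d$ is concave, $d((1-t)x+to)\ge\max\{d(x),t\}$. So $\int ds/d\le L(1-\log d(x))$ on the segment from $x$ to $o$. Going from $x_1$ to $o$ and then to $x$ takes at most $CL\log(2/d(x))$ steps. This gives $h(x)\ge(d(x)/2)^{CL}$. \qed

\begin{remark}\label{rmk-cone}{\rm
For each $p<1$ and $n\ge2$, the exponent in \eqref{main2} cannot be $o(L/\rho)$. Take the Laplacian, $\mu=1$ and $k=1/q$, without normalizing $\vp$. Let $\Omega=\{t\sigma:0<t<1,\ \sigma\in\Sigma\}$, where $\Sigma$ is a spherical cap of small radius $\e$, so that $L/\rho$ is comparable to $1/\e$. Let $\Theta>0$ solve
\[
\Delta_\Sigma\Theta+k(k+n-2)\Theta+\Theta^p=0\ \text{ in }\Sigma,\qquad\Theta=0\ \text{ on }\p\Sigma.
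\]
It exists by the method of sub- and supersolutions, and $\Theta^{1-p}\le C\e^2$. The function $\Phi=t^k\Theta$ solves the equation in $\Omega$. For $f=(1-t^N)^k$ we have $f^p-f\ge t^N(1-t^N)^{k-2}$, and so
\[
\Delta(\Phi f)+(\Phi f)^p\ge\Phi^pt^N(1-t^N)^{k-2}\big(1-kN(N+n-2+2k)\Theta^{1-p}\big).
\]
This is nonnegative for $N=c(n,p)/\e$. The comparison argument of Lemma \ref{lem-app} gives $\Phi^q(1-t^N)\le\vp^q\le\Phi^q$.

On the axis $\Phi^q$ is linear. Taking a second difference, we find for every $t<\frac14$ a point of the axis between $t$ and $3t$ where $\p_t^2\vp^q\ge-Ct^{-1}(3t)^N\max\vp^q$. At this point $d/\rho$ is comparable to $t$.}
\end{remark}

\subsection{Eventual square-root concavity of the pressure}

\begin{theorem}[Eventual square-root concavity]\label{thm-ev2}
Let $F$ satisfy $(F1)$--$(F3)$, and let $\Omega$ be smooth, bounded and convex. Let $u$ solve \eqref{flow} with $m>1$, where $u_o^m$ is continuous and comparable to $d$. For each compact $E\subset\Omega$ there are $c_1,t_o>0$ such that
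\[
D^2\sqrt{t\,u^{m-1}}\le-c_1\Id\qquad\text{in }E\times[t_o,\infty).
\]
\end{theorem}

\pf With $p=1/m$ we have $\sqrt{t\,u^{m-1}}=(t^{\frac m{m-1}}u^m)^q$. This tends in $C^2_{loc}(\Omega)$ to a positive multiple of $\vp^q$, and Theorem \ref{thm-sub} applies. \qed

\end{document}
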